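\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
  \newtheorem{thm}{Theorem}[section]
  \newtheorem{lem}[thm]{Lemma}
  \newtheorem{cor}[thm]{Corollary}
  \newtheorem{clm}[thm]{Claim}
\theoremstyle{definition}
  \newtheorem{defn}[thm]{Definition}
  \newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
  \newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}
\renewcommand{\liminf}{\mathop{\varliminf}}
\renewcommand{\limsup}{\mathop{\varlimsup}}

\begin{document}

\title[A short proof of asymptotic compactness]
{A short proof of asymptotic compactness\\ over metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorem of Kuwae and Shioya that a
  uniform Poincar\'e inequality and a bound of the local covering order
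  imply the asymptotic compactness of energy functionals.  The domains
  converge in the measured Gromov-Hausdorff sense, the targets are
  proper metric spaces converging in the pointed Gromov-Hausdorff
  sense, and $p \ge 1$ is arbitrary.  We take one value of each map on
  each ball of a covering, pass to the limit in these values, and
  interpolate the limits by a partition of unity on the limit domain.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $u_i : M_i \to Y_i$ be maps of bounded $L^p$-norm and bounded
energy, $p \ge 1$, where the compact measured metric spaces $M_i$
converge to $M$ and the pointed proper metric spaces $Y_i$ converge to
$Y$.  The energy functionals are called \emph{asymptotically compact}
if every such $\{u_i\}$ has a subnet that $L^p$-converges to a map
$u : M \to Y$.  This extension of the Rellich compactness is due to
Mosco \cite{Ms}.  Kuwae and Shioya proved that it holds if the energies
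satisfy a uniform Poincar\'e inequality and if the local covering order
of $M$ is $o(r^{-p})$ (Theorem 4.15 of \cite{KS}; we follow the
numbering of the arXiv version).  No doubling condition is needed, and
$M$ may have infinite dimension.  The applications in \cite{KS} to
approximating energies and to manifolds with a lower bound of Ricci
curvature both rest on this theorem.  Our purpose is to prove it, in
its full generality, by a short and elementary argument (see Theorem
\ref{thm:main}).

Let us describe the difference between the two proofs.  Both embed the
targets into a Banach space, approximate $u_i$ by finitely many
constants on a covering by small balls, and obtain $u$ as the limit of
a Cauchy sequence.  The latter two steps go back to the linear case,
\cite{KS0}.  In \cite{KS} the constants are vector-valued means of
$u_i$, and they are assembled into step maps on $M_i$.  A mean need not
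lie in the target, so $u_i$ has to be truncated, and Mazur's theorem on
convex hulls is invoked to make the means converge.  A step map is not
continuous, whereas $L^p$-convergence is defined through continuous
maps on $M$.  The step maps are therefore compared with step maps on
$M$ by means of cut-off functions and estimates of the measures of
annuli.  Separate lemmas deal with the covering orders of $M_i$ and
with the fact that the limit is $Y$-valued.

Two choices make all of this unnecessary.  First, we use a
\emph{value} of $u_i$ on each ball instead of a mean.  Values lie in
$Y_i$, so they subconverge to points $a_k \in Y$ just because $Y$ is
proper.  Second, we choose the covering once on $M$, together with a
partition of unity $\{\theta_k\}$, and put
\[
w := \sum_k \theta_k a_k.
\]
This map is already a continuous approximation of the kind that the
definition of $L^p$-convergence asks for.  The convexity of a ball in
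the Banach space shows at one stroke that $w$ is close to $u_i$ and
close to $Y$.  We take only definitions from \cite{KS}.

The individual devices are known.  The map $w$ is a variant of the
discrete convolution of analysis on metric spaces (see \cite{CW,
HKST}).  Using a well-chosen value is a standard substitute for
averaging in a metric target; for the Rellich theorem with such a
target, see Theorem 1.13 of Korevaar and Schoen \cite{KvS}.  For
real-valued functions on a fixed space, Haj{\l}asz and Koskela
\cite{HK} derived compactness from Poincar\'e inequalities.  Bj\"orn
and Ka{\l}amajska \cite{BK} did so with arbitrary constants in place of
means, and with coverings whose overlap is compensated by the
Poincar\'e constant.  Don and Vittone \cite{DV} let the metric vary on
a fixed measure space with a doubling limit metric.  They choose balls
for the limit metric and compare them with balls for the approximating
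metrics, as we do.  Honda \cite{Ho} and Xu \cite{Xu} treated functions
on varying domains in doubling settings, and Guo and Wenger \cite{GW}
treated varying targets over a fixed Euclidean domain.  As far as we
know, the proof in \cite{KS} is the only earlier one that covers the
whole theorem.

In Section \ref{sec:prelim}, we fix the setting.  In Section
\ref{sec:main}, we state and prove the theorem.  One word in the
hypothesis of \cite{KS} has to be corrected: the energy of a map on
subsets is assumed there to be finitely \emph{sub}additive, and the
statement is false if this is taken literally.  We assume instead the
inequality that the proof in \cite{KS} actually uses, which holds for
all finitely additive set functions (see Remark \ref{rem:add} and
Example \ref{ex:sub}).

\section{Preliminaries for $L^p$-convergence}
\label{sec:prelim}

The index $i$ runs over a directed set.  Balls $B(x,r)$ are open, and
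$|S|$ is the measure of a set $S$.

Let $M_i$ and $M$ be compact metric spaces with finite Borel measures
of full support, and let $M_i \to M$ in the \emph{measured
Gromov-Hausdorff topology}.  This means that there are numbers
$\epsilon_i \to 0+$ and measurable maps $\varphi_i : M_i \to M$, which
we fix, with the following properties.
\begin{itemize}
\item[(M1)] $|d(\varphi_i(x),\varphi_i(x')) - d(x,x')| < \epsilon_i$
  for all $x,x' \in M_i$, and every point of $M$ is at distance less
  than $\epsilon_i$ from $\varphi_i(M_i)$.
\item[(M2)] $\int_{M_i} f\circ\varphi_i \, dx \to \int_M f \, dx$ for
  every continuous $f : M \to \R$.
\end{itemize}
In particular, $|M_i| \to |M|$.

Let $(Y_i,y_i) \to (Y,y_0)$ be a pointed Gromov-Hausdorff convergent
net of proper metric spaces.  To define $L^p$-convergence, one realizes
this convergence in a real Banach space $(\B,\|\cdot\|)$: the spaces
$Y_i$ and $Y$ are isometrically embedded in $\B$, $y_i \to y_0 = 0$,
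and $Y_i \to Y$ in the Hausdorff sense on bounded sets (see Section 3.2
of \cite{KS}).  We fix any such realization.  The property of it that
we need is the following.
\begin{itemize}
\item[(Y)] If $a_i \in Y_i$ and $\limsup_i \|a_i\| < \infty$, then
  $\dist(a_i,Y) \to 0$.
\end{itemize}
We write $\|\cdot\|_p$ for the $L^p$-norm of real-valued or $\B$-valued
maps on $M_i$ or $M$.  Denote by $L^p(M_i,Y_i)$ the set of measurable
maps $u : M_i \to Y_i$ with $\|u\|_p < \infty$, and define $L^p(M,Y)$
likewise.

\begin{defn}[$L^p$-convergence, \cite{KS}] \label{defn:Lp}
  A net $u_i \in L^p(M_i,Y_i)$ \emph{$L^p$-converges} to
  $u \in L^p(M,Y)$ if there are continuous maps $w_j : M \to \B$,
  $j = 1,2,\dots$, such that
  \[
  \lim_j \|w_j - u\|_p = 0 \quad\text{and}\quad
  \lim_j \limsup_i \|u_i - w_j\circ\varphi_i\|_p = 0.
  \]
  The net is \emph{bounded} if $\limsup_i \|u_i\|_p < \infty$.
\end{defn}

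In \cite{KS} the first definition is written for $u_i - y_i$.  This
makes no difference, since $\|y_i\|\,|M_i|^{1/p} \to 0$.  A net is
called bounded there if it stays at bounded distance from a convergent
net.  Such a net is bounded in our sense, because
$\|w_j\circ\varphi_i\|_p \to \|w_j\|_p$ by (M2).

\begin{lem} \label{lem:sub}
  For each $n$ in a countable set, let $a^i_n \in Y_i$ be a net with
  $\limsup_i \|a^i_n\| < \infty$.  Then, along one subnet of $\{i\}$,
  every $a^i_n$ converges to a point of $Y$.  If $\{i\}$ is a sequence,
  the subnet can be taken to be a subsequence.
\end{lem}

\begin{proof}
  The set $Q_n := \{\, y \in Y \mid \|y\| \le 1 + \limsup_i \|a^i_n\|
  \,\}$ is compact.  If $b^i_n \in Q_n$ is a point nearest to $a^i_n$,
  then $\|a^i_n - b^i_n\| \to 0$ by (Y).  It remains to take a
  convergent subnet of $(b^i_n)_n$ in the compact metrizable space
  $\prod_n Q_n$.
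\end{proof}

\section{Asymptotic compactness from the Poincar\'e inequality}
\label{sec:main}

\subsection{Basics}

Let $p, c \ge 1$, $C, R > 0$, and $0 \le \rho \le R$.  A family of sets
has \emph{order at most $K$} if no point belongs to more than $K$ of
its members.  A set is \emph{$r$-discrete} if its distinct points are
at distance at least $r$ from each other.

\begin{defn}[Asymptotic compactness, \cite{Ms, KS}]
  A net of functionals $E_i : L^p(M_i,Y_i) \to [\,0,+\infty\,]$ is
  \emph{asymptotically compact} if every bounded net
  $u_i \in L^p(M_i,Y_i)$ with $\limsup_i E_i(u_i) < \infty$ has a
  subnet that $L^p$-converges to an element of $L^p(M,Y)$.
\end{defn}

\begin{defn}[Local covering order, \cite{KS}]
  $K_{c,M}(r)$ is the least number $K$ such that the family
  $\{B(x_k,cr)\}_k$ has order at most $K$ for every $r$-discrete set
  $\{x_k\} \subset M$.
\end{defn}

\begin{defn}[Poincar\'e inequality]
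  A functional $E : L^p(M,Y) \to [\,0,+\infty\,]$ satisfies
  $(P)_{p,c,C,\rho,R}$ if to each $u$ with $E(u) < \infty$ there
  corresponds a function $\mu_u \ge 0$ on the Borel subsets of $M$ with
  the following properties.
  \begin{itemize}
  \item[(P1)] For all $x \in M$ and $\rho < r \le R$,
    \[
    \frac{1}{|B(x,r)|} \iint_{B(x,r) \times B(x,r)}
    d_Y(u(y),u(z))^p \, dydz \le C r^p \mu_u(B(x,cr)).
    \]
  \item[(P2)] $\sum_k \mu_u(B_k) \le K E(u)$ for every finite family of
    balls $\{B_k\}$ of order at most $K$.
  \end{itemize}
  The same definition applies to functionals on $L^p(M_i,Y_i)$.
\end{defn}

\begin{rem} \label{rem:add}
  Every finitely additive $\mu_u$ with $\mu_u(M) \le E(u)$ satisfies
  (P2), as is seen by splitting the balls into the atoms of the algebra
  they generate.  This includes the energy measures in the applications
  of \cite{KS}.  The hypothesis printed in \cite{KS} in place of (P2)
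  is that $\mu_u$ is finitely subadditive with $\mu_u(M) \le E(u)$.
  However, (P2) is what is used in the proof of Claim 4.20 there, and
  Example \ref{ex:sub} below shows that subadditivity alone does not
  give the theorem.
\end{rem}

\subsection{The compactness theorem}

\begin{thm}[Kuwae-Shioya \cite{KS}] \label{thm:main}
  Assume that $K_{c,M}(r) = o(r^{-p})$ as $r \to 0$, or only that
  \[
  \liminf_{r \to 0} r^p K_{c,M}(r) = 0.
  \]
  If each $E_i : L^p(M_i,Y_i) \to [\,0,+\infty\,]$ satisfies
  $(P)_{p,c,C,\rho_i,R}$, where $\rho_i \to 0$, then $\{E_i\}$ is
  asymptotically compact.
\end{thm}

For $M_i = M$, $Y_i = Y$, and $\varphi_i = \mathrm{id}$, Definition
\ref{defn:Lp} gives the usual $L^p$-convergence.  The theorem thus
contains a Rellich theorem.

\begin{cor}[\cite{KS}]
  Let $M$ be as in Theorem \ref{thm:main} and let $E$ satisfy
  $(P)_{p,c,C,0,R}$.  Then every bounded subset of $L^p(M,Y)$ on which
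  $E$ is bounded is relatively compact.
\end{cor}

\begin{ex} \label{ex:sub}
  Let $M := [\,0,1\,]^n$ with Lebesgue measure, where $n \ge p$, and
  let $Y := \R$.  Then $K_{c,M}$ is bounded.  Put
  $E(u) := \|u\|_\infty^p$ and $\mu_u(S) := E(u)$ for all nonempty $S$,
  with $\mu_u(\emptyset) := 0$.  This $\mu_u$ is subadditive and
  $\mu_u(M) = E(u)$.  For $r \le 1$, the left-hand side of (P1) is at
  most $2^p E(u)\,|B(x,r)| \le 2^{p+n} r^p E(u)$, so (P1) holds.  The
  Rademacher functions of the first coordinate have norm $1$ and energy
  $1$, but their mutual $L^p$-distances are at least $1$.  Hence the
  corollary, and with it the theorem, fails if (P2) is replaced by
  subadditivity.
\end{ex}

\begin{proof}[Proof of Theorem \ref{thm:main}]
  Let $u_i$ be a bounded net with $\limsup_i E_i(u_i) < \infty$.
  Passing to a tail, we have $\|u_i\|_p \le A$ and $E_i(u_i) \le A$ for
  a constant $A$.  Put
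  \[
  \delta(r) := \bigl( C A \, r^p K_{c,M}(r) \bigr)^{1/p}.
  \]

  \begin{clm} \label{clm:values}
    For each $r \in (\,0,R\,]$ there are a finite continuous partition
    of unity $\{\theta_k\}$ on $M$ and, for all large $i$, balls
    $B^i_k \subset M_i$ and points $a^i_k \in Y_i$ such that
    \begin{enumerate}
    \item $\theta_k\circ\varphi_i = 0$ outside $B^i_k$;
    \item $\sum_k \int_{B^i_k} \|u_i(x) - a^i_k\|^p \, dx
      \le \delta(r)^p$;
    \item $\limsup_i \|a^i_k\| < \infty$ for each $k$.
    \end{enumerate}
  \end{clm}

  \begin{proof}
    Let $\{x_k\}$ be a maximal $r$-discrete subset of $M$.  The
    finitely many balls $B(x_k,r)$ cover $M$, so there is a continuous
    partition of unity with $\supp\theta_k \subset B(x_k,r)$.  The
    supports are compact, hence $\supp\theta_k \subset B(x_k,t)$ for
    some $t < r$ and all $k$.  By (M1), we find $x^i_k \in M_i$ such
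    that
    \[
    |\,d(x,x^i_k) - d(\varphi_i(x),x_k)\,| < 2\epsilon_i
    \qquad\text{for all $x \in M_i$}.
    \]
    Set $B^i_k := B(x^i_k,t)$.  For all large $i$ we have $\rho_i < t$
    and
    \[
    \varphi_i^{-1}(\supp\theta_k) \subset B^i_k, \qquad
    B(x^i_k,ct) \subset \varphi_i^{-1}(B(x_k,cr)).
    \]
    The first inclusion is (1).  The second shows that
    $\{B(x^i_k,ct)\}_k$ has order at most $K_{c,M}(r)$.

    Choose $z \in B^i_k$ at which the function
    $z \mapsto \int_{B^i_k} \|u_i(x) - u_i(z)\|^p \, dx$ does not
    exceed its mean over $B^i_k$, and set $a^i_k := u_i(z)$.  By (P1)
    and (P2),
    \[
    \sum_k \int_{B^i_k} \|u_i(x) - a^i_k\|^p \, dx
    \le C t^p \sum_k \mu_{u_i}(B(x^i_k,ct)) \le \delta(r)^p,
    \]
    which is (2).

    The triangle inequality in $L^p(B^i_k)$ now gives
    $|B^i_k|^{1/p} \|a^i_k\| \le A + \delta(r)$.  Since $x_k$ lies in
    no ball $B(x_l,r)$ with $l \ne k$, we have $\theta_k(x_k) = 1$.
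    Therefore, by (1), (M2), and the full support of the measure,
    $\liminf_i |B^i_k| \ge \int_M \theta_k \, dx > 0$.  This proves
    (3).
  \end{proof}

  Take $r_j \in (\,0,R\,]$, $j = 1,2,\dots$, with
  $\delta_j := \delta(r_j) \to 0$.  Apply Claim \ref{clm:values} to
  every $r_j$, setting $a^i_k := y_i$ whenever $i$ is not large enough
  for that radius.  This produces countably many nets $a^i_k$.  By
  Lemma \ref{lem:sub}, we pass to a subnet along which each of them
  converges to a point $a_k \in Y$.  With the $\theta_k$ and $a_k$
  belonging to $r_j$, define the continuous map
  \[
  w_j := \sum_k \theta_k a_k : M \to \B.
  \]

  \begin{clm} \label{clm:w}
    For each $j$ we have
    \[
    \limsup_i \|u_i - w_j\circ\varphi_i\|_p \le \delta_j
    \quad\text{and}\quad \|\dist(w_j,Y)\|_p \le 2\delta_j.
    \]
  \end{clm}

  \begin{proof}
    For large $i$ the balls $B^i_k$ cover $M_i$ by (1).  For
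    $x \in M_i$, let $g_i(x)$ be the maximum of $\|u_i(x) - a_k\|$ over
    all $k$ with $x \in B^i_k$.  By (2),
    \[
    \|g_i\|_p \le \delta_j + |M_i|^{1/p} \max_k \|a^i_k - a_k\|
    \to \delta_j.
    \]
    By (1), $w_j(\varphi_i(x))$ is a convex combination of points of
    $Y$ that lie in the closed ball of $\B$ with center $u_i(x)$ and
    radius $g_i(x)$.  This ball is convex and meets $Y$, so
    \[
    \|u_i(x) - w_j(\varphi_i(x))\| \le g_i(x), \qquad
    \dist(w_j(\varphi_i(x)),Y) \le 2 g_i(x).
    \]
    Take $L^p$-norms, and apply (M2) to the continuous function
    $\dist(w_j,Y)^p$.
  \end{proof}

  By (M2) and Claim \ref{clm:w},
  \[
  \|w_j - w_l\|_p
  = \lim_i \|w_j\circ\varphi_i - w_l\circ\varphi_i\|_p
  \le \delta_j + \delta_l.
  \]
  Hence $w_j$ converges to some $u$ in the Banach space $L^p(M,\B)$.
  The second estimate of Claim \ref{clm:w} gives
  $\|\dist(u,Y)\|_p = 0$.  As $Y$ is closed in $\B$, this means that
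  $u \in L^p(M,Y)$.  The first estimate then says, by Definition
  \ref{defn:Lp}, that $u_i$ $L^p$-converges to $u$.
\end{proof}

\end{document}
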